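\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tint}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Swiss cheeses and the localisation problem for uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a question from the 1965 Tulane symposium on function algebras: if a natural uniform algebra on $X$ is locally dense in the continuous functions, must it be $C(X)$? We show that the answer is no. We construct a polynomially convex compact set $X\subseteq\C^2$ such that $P(X)\neq C(X)$, but such that $P(E)=C(E)$ for \emph{every} proper closed subset $E$ of $X$. In addition, $P(X)$ is a Dirichlet algebra and $X$ has Hausdorff dimension two. We deduce that there are counterexamples generated by smooth functions on all compact manifolds of dimension at least four.
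\end{abstract}

\maketitle

\section{Introduction}

In \cite{FY}, Feinstein and Yang, extending work of Feinstein \cite{F2001}, constructed Swiss cheese sets $X$ for which $R(X)$ has only trivial Jensen measures and yet fails to be regular. (Terminology is explained in Section 2.) They delete enough discs to make $R(X)$ very flexible, but they arrange that the Cauchy estimates survive, so that the vanishing of a function at one place still propagates to distant places. In this note we apply Swiss cheeses with a similar property to a problem of approximation.

Bishop's localisation theorem says that, for a compact plane set $X$, a continuous function which can be approximated locally by rational functions belongs to $R(X)$; see \cite[Chapter II]{Gamelin}. Kallin \cite{Kallin} showed that there is no such theorem for general natural uniform algebras. Her example leaves open the case where \emph{all} continuous functions can be approximated locally, and it was asked in the proceedings of the 1965 Tulane symposium \cite{Birtel} whether the algebra must then be $C(X)$. The answer is positive for regular algebras, by a partition of unity. It is also positive for algebras generated by smooth functions on a two-manifold, by work of Izzo \cite{Izzo2010}, and for algebras generated by real-analytic functions on suitable subsets of real-analytic varieties, by work of Anderson and Izzo \cite{AI}. As far as we know, the general question has remained open.

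In Section 4 we give a negative answer, under the strongest possible form of the local hypothesis. There is a polynomially convex compact set $X\subseteq\C^2$ such that the polynomials are dense in $C(E)$ for every proper closed subset $E$ of $X$, but are not dense in $C(X)$ (Theorem~\ref{Main}). Thus a non-trivial pervasive algebra, in the sense of Hoffman and Singer \cite{HS}, can be natural. By Bishop's theorem, $\C^2$ cannot be replaced by $\C$. Our algebra is also Dirichlet, so the theorem strengthens Cole's counterexample to the peak point conjecture \cite{Cole} and Izzo's example \cite{IzzoD} of a non-trivial, natural Dirichlet algebra.

The main step is in Section 3. We make two Swiss cheeses from the same Riemann surface, with their holes in different places. On each cheese, a given anti-holomorphic function is close to a holomorphic one. We then join the two cheeses at many branch points, all lying over one short line segment. The two branches of a bounded holomorphic function agree at these points, and this agreement propagates, approximately, through the common part of the cheeses. Each sheet therefore fills the holes of the other, and the global obstruction to approximation is kept. As in \cite{FY}, the point is that deleting the discs creates flexibility without stopping propagation. Since we delete only finitely many discs at a time, the identity theorem can take the place of the Denjoy--Carleman theorem used there.

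We use several other known ideas. The effect of many branch points on bounded functions on a two-sheeted surface was discovered by Myrberg \cite{Myrberg}. Towers of two-sheeted coverings appear in \cite{Cole}, and nested neighbourhoods of algebraic curves in \cite{Wermer}. Obtaining the Dirichlet property by adjoining logarithms is an idea of Izzo \cite{IzzoD}.

\section{Preliminaries}

All algebras below are complex and unital. We write $\abs{f}_E$ for the supremum of $\abs f$ on a set $E$.

Let $X$ be a non-empty, compact Hausdorff space. A \emph{uniform algebra} on $X$ is a closed, point-separating subalgebra $A$ of $C(X)$ which contains the constants. It is \emph{trivial} if $A=C(X)$, and \emph{natural} if each of its characters is evaluation at a point of $X$. We say that $A$ is \emph{locally dense} if each point of $X$ has a closed neighbourhood $E$ such that $A|_E$ is dense in $C(E)$, and \emph{pervasive} if $A|_E$ is dense in $C(E)$ for every non-empty, proper closed subset $E$ of $X$. Clearly pervasive algebras are locally dense. We say that $A$ is \emph{Dirichlet} if $\re A$ is dense in the real-valued continuous functions on $X$.

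A natural algebra $A$ is \emph{regular} if, whenever $E$ is closed and $x\notin E$, some function in $A$ vanishes on $E$ but not at $x$. A \emph{representing measure} for $x\in X$ is a regular probability measure $\mu$ on $X$ with $f(x)=\int f\,{\rm d}\mu$ for all $f\in A$. It is a \emph{Jensen measure} if also $\log\abs{f(x)}\leq\int\log\abs f\,{\rm d}\mu$ for all $f\in A$, and it is \emph{trivial} if it is the point mass at $x$.

We denote the coordinates on $\C^2$ by $z_1,z_2$. For compact $X\subseteq\C^2$, the algebra $P(X)$ is the closure of the polynomials in $C(X)$. The \emph{polynomial hull} $\widehat X$ consists of those $y\in\C^2$ with $\abs{P(y)}\leq\abs P_X$ for all polynomials $P$. The algebra $P(X)$ is natural precisely when $X$ is \emph{polynomially convex}, that is, when $\widehat X=X$. In that case $X$ has arbitrarily small polynomially convex compact neighbourhoods, and the Oka--Weil theorem states that every function holomorphic near $X$ restricts to an element of $P(X)$. See \cite{Gamelin,Stout} for these facts.

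Riemann surfaces are connected, and $Y$ always denotes a non-compact one. A \emph{domain} is a non-empty, connected open set. We write $W\Subset Y$ if $W$ has compact closure in $Y$. For a bounded continuous function $u$ on $Y$, set
\[ d(u,Y)=\inf\{\abs{f-u}_Y : f\text{ is holomorphic on }Y\}. \]
By Montel's theorem the infimum is attained. If $W$ is a domain in $Y$, then $d(u,W)\leq d(u,Y)$. Our task will be to keep this quantity large while changing the surface.

\begin{lemma}\label{Exhaustion}
Suppose that $d(u,Y)>c$, and let $F$ be a closed, discrete subset of $Y$. Then $d(u,Y\setminus F)>c$, and there is a smoothly bounded domain $W\Subset Y\setminus F$ with $d(u,W)>c$. We may choose $W$ to meet any given non-empty open subset of $Y$.
\end{lemma}

\begin{proof}
Bounded holomorphic functions extend across $F$, so $d(u,Y\setminus F)=d(u,Y)$. Exhaust $Y\setminus F$ by an increasing sequence of smoothly bounded domains $W_k\Subset Y\setminus F$. If $d(u,W_k)\leq c$ for all $k$, then Montel's theorem gives $d(u,Y\setminus F)\leq c$, which is false. So we may take $W=W_k$ for any large $k$.
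\end{proof}

We need the following form of Runge's theorem; see \cite{BS,Royden}.

\begin{proposition}\label{Runge}
Let $\Sigma$ be a compact Riemann surface, let $E$ be a proper compact subset of $\Sigma$, and let $Z\subseteq\Sigma\setminus E$ meet every component of $\Sigma\setminus E$. Then every function holomorphic near $E$ is a uniform limit on $E$ of meromorphic functions on $\Sigma$ whose poles lie in $Z$.
\end{proposition}

Every compact subset of $Y$ lies in a smoothly bounded, relatively compact domain, and this domain embeds in its double, which is a compact Riemann surface. We can therefore apply the proposition to compact subsets of $Y$.

Finally, set $\Lambda=\Z+i\Z$. Let $\sigma$ be the Weierstrass sigma function of $\Lambda$, and let $\zeta=\sigma'/\sigma$. Recall that $\sigma$ is an odd entire function whose zeros are simple and are the points of $\Lambda$. The next lemma is classical.

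\begin{lemma}\label{Weierstrass}
There is a constant $C$ such that, for $0<t<1$ and $\dist(z,\Lambda)\geq t$,
\[ \abs{\zeta(z)-\pi\bar z}\leq \frac Ct
\qquad\text{and}\qquad
\Bigl|\log\abs{\sigma(z)}-\frac\pi2\abs z^2\Bigr|\leq C+\log\frac1t\,. \]
\end{lemma}

\begin{proof}
Legendre's relation and the identity $\zeta(iz)=-i\zeta(z)$ give $\zeta(z+1)=\zeta(z)+\pi$ and $\zeta(z+i)=\zeta(z)-i\pi$. Hence $\zeta(z)-\pi\bar z$ is $\Lambda$-periodic. This function is $2\,\partial v/\partial z$, where $v(z)=\log\abs{\sigma(z)}-\pi\abs z^2/2$. So $v(z+\lambda)-v(z)$ is constant for $\lambda=1,i$. Since $v$ is even, taking $z=-\lambda/2$ shows that the constant is zero. Both estimates now follow from periodicity and the behaviour of $\sigma$ at $0$.
\end{proof}

\section{Swiss cheeses on Riemann surfaces}

In this section we give two ways of creating new holomorphic functions while preserving an inequality $d(u,Y)>c$. In both, the holes are placed over a fine lattice. The first lemma ensures that no hole is cut by the edge of the surface. We write $D(\lambda,r)$ for the open disc with centre $\lambda$ and radius $r$.

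\begin{lemma}\label{Cells}
Let $g$ be holomorphic on $Y$, and let $W\Subset Y$ be a domain such that ${\rm d}g$ has no zeros on $\overline W$. For all sufficiently small $\delta>0$, there is a domain $W_\delta$ with $W\subseteq W_\delta\subseteq Y$ such that the set
\[ \{x\in W_\delta:\dist(g(x),\tfrac\delta2\Lambda)<\delta/5\} \]
has finitely many components, and $g$ maps each of them biholomorphically onto a disc $D(\lambda,\delta/5)$ with $\lambda\in\frac\delta2\Lambda$.
\end{lemma}

\begin{proof}
Cover $\overline W$ by finitely many open sets $V_k$, each contained in an open set $V_k'$ on which $g$ is injective, in such a way that $g(V_k)=D(a_k,r_k)$ and $g(V_k')=D(a_k,2r_k)$. Let $\delta<\min_k r_k$. The discs $D=D(\lambda,\delta/5)$, for $\lambda\in\frac\delta2\Lambda$, are pairwise disjoint, and only finitely many of them meet $g(W)$. If a component of $g^{-1}(D)$ meets $V_k$, then $\overline D\subseteq g(V_k')$, and the component is $(g|_{V_k'})^{-1}(D)$. Let $W_\delta$ be the union of $W$ and all those components of the sets $g^{-1}(D)$ which meet $W$.
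\end{proof}

We call these components the \emph{cells} of $W_\delta$. Note that $W_\delta$ remains connected if we delete a smaller, concentric closed disc from each of some of the cells.

We now come to the main step.

\begin{proposition}\label{Doubling}
Suppose that $d(u,Y)>c$. Let $g$ be holomorphic on $Y$, let $U$ be a non-empty open subset of $Y$, and let $\varepsilon>0$. Then there are a non-compact Riemann surface $Y'$, a holomorphic map $p:Y'\to Y$ and a holomorphic function $h$ on $Y'$ such that $d(u\circ p,Y')>c$ and
\[ \abs{h-\bar g\circ p}<\varepsilon\quad\text{on }Y'\setminus p^{-1}(U). \]
\end{proposition}

\begin{proof}
We may suppose that $g$ is not constant. By Lemma~\ref{Exhaustion}, there is a domain $W\Subset Y$ which meets $U$, such that $d(u,W)>c$ and ${\rm d}g$ has no zeros on $\overline W$. For small $\delta$, take $W_\delta$ from Lemma~\ref{Cells}, and note that $d(u,W_\delta)>c$. For $j=0,1$, set
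\[ H_j=\{x\in W_\delta:\dist(g(x),\tfrac{j\delta}2+\delta\Lambda)\leq\delta/10\},
\qquad
h_j=\frac\delta\pi\,\zeta\Bigl(\frac g\delta-\frac j2\Bigr)+\frac{j\delta}2\,. \]
The sets $H_0$ and $H_1$ are finite unions of closed discs, all lying in different cells. In particular they are disjoint, and
\[ G=W_\delta\setminus(H_0\cup H_1) \]
is connected. The function $h_j$ is holomorphic on $W_\delta\setminus H_j$, and Lemma~\ref{Weierstrass} gives $\abs{h_j-\bar g}\leq10C\delta/\pi$ there. Fix $\delta$ so small that $10C\delta/\pi<\varepsilon/2$ and $U\cap G\neq\emptyset$. The latter is possible because $g(U\cap W)$ contains a disc which does not depend on $\delta$.

Let $I$ be a non-degenerate closed line segment in a coordinate disc contained in $U\cap G$. For $N\in\N$, choose $N$ pairwise disjoint, non-degenerate closed subsegments of $I$. Cut two copies of $W_\delta$ along these subsegments, and join the copies crosswise along the cuts. We obtain a Riemann surface $S_N$ and a two-sheeted covering $p_N:S_N\to W_\delta$, branched over the $2N$ endpoints. Over $W_\delta\setminus I$, the surface consists of two disjoint sheets. These are the images of holomorphic sections $\tau_{N,0}$ and $\tau_{N,1}$ of $p_N$. Set
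\[ Y_N=S_N\setminus\bigl(\tau_{N,0}(H_0)\cup\tau_{N,1}(H_1)\bigr). \]
This is again connected. We claim that $d(u\circ p_N,Y_N)>c$ for some $N$.

Suppose not. Then, for each $N$, there is a holomorphic function $f_N$ on $Y_N$ with $\abs{f_N-u\circ p_N}\leq c$. The function $f_{N,j}=f_N\circ\tau_{N,j}$ is holomorphic on
\[ G_j=W_\delta\setminus(I\cup H_j), \]
and satisfies $\abs{f_{N,j}-u}\leq c$ there. Since $Y_N$ contains the whole of $p_N^{-1}(G)$, the symmetric functions
\[ a_N=\tfrac12(f_{N,0}+f_{N,1}),\qquad b_N=(f_{N,0}-f_{N,1})^2 \]
extend across $I$ to holomorphic functions on $G$. We have $\abs{a_N-u}\leq c$ and $\abs{b_N}\leq4c^2$ on $G$, and $b_N$ vanishes at the $2N$ endpoints of the cuts.

The holes do not depend on $N$, so these functions satisfy Cauchy estimates which are uniform in $N$. Along a subsequence, $f_{N,j}$ converges locally uniformly on $G_j$ to a function $F_j$, for $j=0,1$, while $a_N$ and $b_N$ converge locally uniformly on $G$ to functions $a$ and $b$. If $b$ were not identically zero on the connected set $G$, then its zeros would be isolated. Hurwitz's theorem would then bound the number of zeros of $b_N$ on the compact set $I$, along the subsequence. There is no such bound, and so $b=0$.

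It follows that $F_0=F_1=a$ on $G\setminus I$. The open sets $G_0$, $G_1$ and $G$ cover $W_\delta$, because $H_1\subseteq G_0$ and $H_0\subseteq G_1$, and the intersection of any two of them is $G\setminus I$. Hence $F_0$, $F_1$ and $a$ together define a holomorphic function $f$ on $W_\delta$ with $\abs{f-u}\leq c$. This contradicts $d(u,W_\delta)>c$, and proves the claim.

Fix $N$ as in the claim, and write $p=p_N$. By Lemma~\ref{Exhaustion}, there is a domain $W'\Subset Y_N$ with $d(u\circ p,W')>c$. The function equal to $h_j\circ p$ on $\tau_{N,j}(G_j)$, for $j=0,1$, is holomorphic on $Y_N\setminus p^{-1}(I)$, and is within $\varepsilon/2$ of $\bar g\circ p$ there. This open set contains the compact set $E=\overline{W'}\setminus p^{-1}(U)$. By Proposition~\ref{Runge}, there is a function $h$, meromorphic near $\overline{W'}$, with $\abs{h-\bar g\circ p}<\varepsilon$ on $E$. Let $Y'$ be $W'$ with the poles of $h$ removed. Then $d(u\circ p,Y')>c$, by Lemma~\ref{Exhaustion}.
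\end{proof}

The second construction is needed only for the Dirichlet property. Here we use a single cheese and, as in \cite{FY}, make the radii so small that the holes contribute very little to Cauchy's formula.

\begin{proposition}\label{Logarithms}
Suppose that $d(u,Y)>c$. Let $g$ be holomorphic on $Y$, and let $\varepsilon>0$. Then there are a non-compact Riemann surface $Y'$, a holomorphic map $p:Y'\to Y$ and a holomorphic function $h$ on $Y'$ such that $d(u\circ p,Y')>c$ and
\[ \bigl|\re h-\abs{g\circ p}^2\bigr|<\varepsilon\quad\text{on }Y'. \]
\end{proposition}

\begin{proof}
Again we may suppose that $g$ is not constant, and choose a domain $W\Subset Y$ such that $d(u,W)>c$ and ${\rm d}g$ has no zeros on $\overline W$. For small $\delta$, take $W_\delta$ from Lemma~\ref{Cells}, and consider the domain
\[ G_\delta=\{x\in W_\delta:\dist(g(x),\delta\Lambda)>\delta^3\}. \]
We claim that $d(u,G_\delta)>c$ for all sufficiently small $\delta$.

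Otherwise, for a sequence of values of $\delta$ tending to $0$, there are holomorphic functions $f_\delta$ on $G_\delta$ with $\abs{f_\delta-u}\leq c$. Set $f_\delta=u$ on $W\setminus G_\delta$. Passing to a subsequence, we may suppose that $f_\delta|_W$ converges weak-$*$ in $L^\infty(W)$ to some $f$, and then $\abs{f-u}\leq c$ almost everywhere. Let $V\subseteq W$ be an open set on which $g$ is injective, and use $z=g$ to identify $V$ with a plane set. Let $\chi$ be a smooth function with compact support in $V$. This support meets $O(\delta^{-2})$ of the closed discs of radius $r=2\delta^3$ centred on $\delta\Lambda$. Applying Green's theorem outside these discs, and summing over them, we obtain
\[ \Bigl|\int_V f_\delta\,\bar\partial\chi\,{\rm d}A\Bigr|
\leq(\abs u_Y+c)\sum\bigl(\pi r\abs\chi_V+\pi r^2\abs{\bar\partial\chi}_V\bigr)=O(\delta), \]
where $\bar\partial=\partial/\partial\bar z$ and ${\rm d}A$ is area measure. Thus $\int_V f\,\bar\partial\chi\,{\rm d}A=0$. By Weyl's lemma, $f$ agrees almost everywhere with a holomorphic function on $W$. This contradicts $d(u,W)>c$, and proves the claim.

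Fix $\delta$ so small that $d(u,G_\delta)>c$ and $2\delta^2(C+2\log(1/\delta))/\pi<\varepsilon$. The function $\sigma(g/\delta)$ has no zeros on $G_\delta$. Let $Y'$ be a component of
\[ \{(x,t)\in G_\delta\times\C:e^t=\sigma(g(x)/\delta)\}, \]
and set $p(x,t)=x$ and $h(x,t)=2\delta^2t/\pi$. The required estimate for $\re h$ follows from Lemma~\ref{Weierstrass}.

The map $p:Y'\to G_\delta$ is a covering. Those translations of $t$ by elements of $2\pi i\Z$ which preserve $Y'$ form a cyclic group, possibly trivial, which acts transitively on the fibres of $p$. Let $T$ be a generator. Suppose that $f$ is holomorphic on $Y'$, with $\abs{f-u\circ p}\leq c$. The averages $\frac1n\sum_{k=0}^{n-1}f\circ T^k$ satisfy the same inequality. A subsequence of them converges locally uniformly and, as $f$ is bounded, the limit is invariant under $T$. The limit therefore descends to $G_\delta$, contrary to $d(u,G_\delta)>c$. Hence $d(u\circ p,Y')>c$.
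\end{proof}

\section{Local density without density}

To iterate these constructions inside $\C^2$, we must realise each new surface as a polynomially convex set lying close to the previous one. We start with a standard fact about algebraic curves, and include a proof for convenience.

\begin{lemma}\label{Convex}
Let $\Sigma$ be a compact Riemann surface whose field of meromorphic functions is generated by $\psi_1$ and $\psi_2$. Set $\psi=(\psi_1,\psi_2)$, and let $Z$ be the set of points where $\psi_1$ or $\psi_2$ has a pole. Let $E\subseteq\Sigma\setminus Z$ be non-empty and compact, and suppose that $Z$ meets every component of $\Sigma\setminus E$. Then $\psi(E)$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $B=\C[\psi_1,\psi_2]$, and let $\mathcal O$ be the ring of meromorphic functions on $\Sigma$ with no poles off $Z$. Then $\mathcal O$ is the integral closure of $B$ in its field of fractions, and so is a finitely generated $B$-module (see \cite[Chapter I, Sections 3 and 6]{Hartshorne}). Consequently there is a non-zero $q\in B$ with $q\mathcal O\subseteq B$. Also, each character on $B$ extends to $\mathcal O$, and hence is evaluation at a point of $\Sigma\setminus Z$.

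Set $K=\psi(E)$, and let $y\in\widehat K\setminus K$. A polynomial $P$ with $P\circ\psi=0$ vanishes on $K$, and hence at $y$. So $P\circ\psi\mapsto P(y)$ is a character on $B$, and $y=\psi(x)$ for some $x\in\Sigma\setminus(Z\cup E)$. By Proposition~\ref{Runge}, applied to $E\cup\{x\}$, there is $f\in\mathcal O$ with $\abs{f(x)}>1>\abs f_E$. Since $qf^k\in B$, we have $\abs{q(x)}\abs{f(x)}^k\leq\abs q_E$ for all $k\in\N$, and so $q(x)=0$.

This shows that $\widehat K\setminus K$ is finite, and so its points are isolated in $\widehat K$. If it were non-empty, the Oka--Weil theorem would give a polynomial close to $1$ on $\widehat K\setminus K$ and close to $0$ on $K$, which is impossible.
\end{proof}

In the next lemma we remove self-intersections by cutting further small holes, and then put a pole in every hole.

\begin{lemma}\label{Embedding}
Let $\Omega\subseteq\C^2$ be bounded and open, and let $\varphi=(\varphi_1,\varphi_2):Y\to\Omega$ be holomorphic, with $d(\bar\varphi_1,Y)>1/2$. Let $h$ be holomorphic on $Y$, and let $\varepsilon>0$. Then there are a domain $W\Subset Y$, a holomorphic map $\psi=(\psi_1,\psi_2)$ from a neighbourhood of $\overline W$ into $\C^2$, and a polynomial $P$ such that
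\begin{enumerate}
\item[(a)] $\psi(\overline W)$ is a polynomially convex subset of $\Omega$;
\item[(b)] $d(\bar\psi_1,W)>1/2$;
\item[(c)] $\abs{\psi-\varphi}<\varepsilon$ and $\abs{P\circ\psi-h}<\varepsilon$ on $\overline W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Exhaustion}, there are $c>1/2$ and a domain $W_0\Subset Y$ with $d(\bar\varphi_1,W_0)>c$. We may suppose that $\varepsilon<c-1/2$, and that $\varepsilon$ is less than the distance from $\varphi(\overline{W_0})$ to $\C^2\setminus\Omega$. Regard a neighbourhood of $\overline{W_0}$ as a proper open subset of a compact Riemann surface $\Sigma$. By Proposition~\ref{Runge}, there are meromorphic functions $a,b$ on $\Sigma$ with
\begin{equation}\label{Close}
\abs{(a,b)-\varphi}<\varepsilon\quad\text{on }\overline{W_0}.
\end{equation}
Since $d(\bar a,W_0)>1/2$, the function $a$ is not constant.

Fix $x_\infty\in\Sigma\setminus\overline{W_0}$. Choose a fibre $S$ of $a$, over a point of $\C$, which contains no critical point of $a$, contains no pole of $b$, and omits $x_\infty$. By Proposition~\ref{Runge}, some meromorphic function with no poles except at $x_\infty$ is injective on the finite set $S$. Adding a suitable small multiple of it to $b$, we may suppose that $b$ is injective on $S$, with \eqref{Close} still valid. Writing $x_1,\dots,x_m$ for the points of $a^{-1}(\lambda)$, the product $\prod_{k\neq l}(b(x_k)-b(x_l))$ is then a non-zero rational function of $\lambda$. Hence there is a finite set $F$ such that, on $\Sigma\setminus F$, the map $(a,b)$ is holomorphic and injective and ${\rm d}a$ has no zeros.

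By Lemma~\ref{Exhaustion}, there is a smoothly bounded domain $W\Subset W_0\setminus F$ with $d(\bar\varphi_1,W)>c$. In each of the finitely many components of $\Sigma\setminus\overline W$, choose a point which is neither in $S$ nor a pole of $b$. By the Riemann--Roch theorem, there is a meromorphic function $e$ whose poles are exactly the chosen points. Set
\[ \psi=(a,b+te), \]
where $t>0$ is small. For small $t$, we have $\abs{\psi-\varphi}<\varepsilon$ on $\overline W$, and $\psi_2$ is injective on $S$. Moreover, $\psi$ is injective on $\overline W$. To see this, note that the set of pairs $(x,y)$ of distinct points of $\overline W$ with $a(x)=a(y)$ is compact, as $a$ is locally injective near $\overline W$. So $\abs{b(x)-b(y)}$ is bounded away from zero on this set.

The choice of $\varepsilon$ gives (b), and shows that $\psi(\overline W)\subseteq\Omega$. Since $\psi_2$ separates the points of an unbranched fibre of $\psi_1$, these two functions generate the field of meromorphic functions on $\Sigma$ (see \cite[Section 8]{Forster}). As $\psi_2$ has a pole in every component of $\Sigma\setminus\overline W$, Lemma~\ref{Convex} gives (a).

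Finally, the map $\Psi(x,s)=(\psi_1(x),\psi_2(x)+s)$ is injective on the compact set $\overline W\times\{0\}$, and is locally biholomorphic at each point of this set. It is therefore biholomorphic on a neighbourhood of the set. The function $\Psi(x,s)\mapsto h(x)$ is holomorphic near $\psi(\overline W)$, and the Oka--Weil theorem provides the polynomial $P$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
There is a polynomially convex compact set $X\subseteq\C^2$ such that $P(X)\neq C(X)$, but such that $P(E)=C(E)$ for every non-empty, proper closed subset $E$ of $X$. In particular, $P(X)$ is natural, locally dense and non-trivial. Moreover, $P(X)$ is a Dirichlet algebra on $X$, and $X$ has Hausdorff dimension $2$.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the set of open balls in $\C^2$ with rational radius and with centre in $(\Q+i\Q)^2$. For $B\in\mathcal B$, let $2B$ be the concentric open ball with twice the radius. Let $(\alpha_n)_{n\geq1}$ be a sequence which lists, infinitely often each, all pairs $(j,B)\in\{1,2\}\times\mathcal B$ and all polynomials $Q$ in $z_1,z_2$ with coefficients in $\Q+i\Q$.

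We construct polynomially convex compact sets $L_0\supseteq L_1\supseteq\cdots$, non-compact Riemann surfaces $Y_n$, and holomorphic maps $\Phi_n:Y_n\to\tint L_n$ such that
\begin{equation}\label{Obstruction}
d(\bar z_1\circ\Phi_n,Y_n)>1/2\qquad(n\geq0).
\end{equation}
For $n\geq1$ we also construct polynomials $P_n$, and arrange the following.
\begin{enumerate}
\item[(i)] If $\alpha_n=(j,B)$ and $B$ meets $\Phi_{n-1}(Y_{n-1})$, then $\abs{P_n-\bar z_j}<3/n$ on $L_n\setminus2B$.
\item[(ii)] If $\alpha_n=Q$, then $\bigl|\re P_n-\abs Q^2\bigr|<3/n$ on $L_n$.
\item[(iii)] Every point of $L_n$ is within $1/n$ of $\Phi_n(Y_n)$.
\item[(iv)] $L_n$ is covered by finitely many open balls whose radii satisfy $\sum_k r_k^{2+1/n}<1/n$.
\end{enumerate}

Let $Y_0$ be the open unit disc, let $\Phi_0(s)=(s,0)$, and let $L_0$ be the closed ball with centre $0$ and radius $2$. If $f$ is holomorphic on $Y_0$, then $\int_{\abs s=r}(\bar s-f(s))\,{\rm d}s=2\pi ir^2$ for $0<r<1$. Thus $d(\bar s,Y_0)\geq1$, and \eqref{Obstruction} holds for $n=0$.

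Suppose that stage $n-1$ is complete. Set $Y=Y_{n-1}$, $u=\bar z_1\circ\Phi_{n-1}$ and $c=1/2$. In the situation of (i), apply Proposition~\ref{Doubling} with $g=z_j\circ\Phi_{n-1}$, $U=\Phi_{n-1}^{-1}(B)$ and $\varepsilon=1/n$. In the situation of (ii), apply Proposition~\ref{Logarithms} with $g=Q\circ\Phi_{n-1}$ and $\varepsilon=1/n$. This gives $Y'$, $p$ and $h$. In the remaining case, take $Y'=Y$, let $p$ be the identity, and set $h=0$.

Now apply Lemma~\ref{Embedding} to the surface $Y'$ and the function $h$, with $\varphi=\Phi_{n-1}\circ p$, $\Omega=\tint L_{n-1}$ and $\varepsilon<1/n$. In the situation of (i), we take $\varepsilon$ less than the radius of $B$. In the situation of (ii), we take $\varepsilon$ so small that the values of $\abs Q^2$ at any two points of $L_{n-1}$ less than $\varepsilon$ apart differ by less than $1/n$. We obtain $W$, $\psi$ and $P$. Set
\[ Y_n=W,\qquad\Phi_n=\psi|_W,\qquad P_n=P,\qquad K=\psi(\overline W). \]
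Then \eqref{Obstruction} holds.

We check that (i)--(iv) hold with $K$ in place of $L_n$. For (i), let $x\in\overline W$ with $\psi(x)\notin2B$. Then $\varphi(x)\notin B$, so $p(x)\notin U$, and
\[ \abs{P(\psi(x))-\bar\psi_j(x)}
\leq\abs{P(\psi(x))-h(x)}+\abs{h(x)-\bar\varphi_j(x)}+\abs{\varphi_j(x)-\psi_j(x)}<\frac3n\,. \]
For (ii), compare $\re P(\psi(x))$ in turn with $\re h(x)$, $\abs{Q(\varphi(x))}^2$ and $\abs{Q(\psi(x))}^2$. Each of the three differences is less than $1/n$. Condition (iii) is clear, and (iv) holds because $K$ is compact and has finite two-dimensional Hausdorff measure.

All four conditions persist on a neighbourhood of $K$. Since $K$ is a polynomially convex subset of $\tint L_{n-1}$, we may take $L_n$ to be a sufficiently small polynomially convex compact neighbourhood of $K$. This completes the induction. Set
\[ X=\bigcap_{n=0}^\infty L_n. \]
Then $X$ is non-empty, compact and polynomially convex.

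Let $P$ be any polynomial. Since $P\circ\Phi_n$ is holomorphic on $Y_n$, \eqref{Obstruction} gives $\abs{P-\bar z_1}_{L_n}>1/2$ for all $n$. By compactness, $\abs{P-\bar z_1}_X\geq1/2$. Thus $\bar z_1\notin P(X)$.

Let $E$ be a non-empty, proper closed subset of $X$. Choose $y\in X\setminus E$, and then $B\in\mathcal B$ with $y\in B$ and $2B\cap E=\emptyset$. By (iii), $B$ meets $\Phi_{n-1}(Y_{n-1})$ for all large $n$. For $j=1,2$, we have $\alpha_n=(j,B)$ infinitely often, so (i) shows that $\bar z_j\in P(E)$. By the Stone--Weierstrass theorem, $P(E)=C(E)$.

By (ii), the closure of $\re P(X)$ contains $\abs Q^2$ for every polynomial $Q$. By polarisation, it contains $\re(Q_1\overline{Q_2})$ for all polynomials $Q_1,Q_2$, and hence all real polynomials in the four real coordinates. Thus $P(X)$ is Dirichlet.

By (iv), the Hausdorff dimension of $X$ is at most $2$. Suppose that $z_1(X)$ had zero area. By the Hartogs--Rosenthal theorem \cite[Chapter II]{Gamelin}, $\bar z_1$ would be a uniform limit on $X$ of rational functions of $z_1$ with poles off $z_1(X)$. These functions belong to $P(X)$ by the Oka--Weil theorem, and so we would have $\bar z_1\in P(X)$. Hence $z_1(X)$ has positive area, and the dimension of $X$ is exactly $2$.
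\end{proof}

We remark that the last argument, applied to both coordinates, shows that no example can have smaller Hausdorff dimension. Also, by the Oka--Weil theorem, $\bar z_1$ is not a uniform limit on $X$ even of functions holomorphic near $X$. So localisation fails on $X$ for rational and holomorphic approximation too.

The next corollary compares our example with those in \cite{F2001,FY}.

\begin{corollary}
Let $X$ be as in Theorem~\ref{Main}. Then all representing measures for $P(X)$, and in particular all Jensen measures, are trivial. However, no non-zero function in $P(X)$ vanishes on a non-empty, relatively open subset of $X$.
\end{corollary}

\begin{proof}
The first statement holds because $P(X)$ is natural and Dirichlet. Let $\mu$ be a non-zero measure on $X$ which annihilates $P(X)$. Since $P(X)$ is pervasive, every such measure has closed support $X$. Suppose that $f\in P(X)$ vanishes on a non-empty, relatively open set. Then $f\mu$ annihilates $P(X)$ and is supported on a proper closed subset of $X$. So $f\mu=0$, and hence $f=0$.
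\end{proof}

Our last result shows that the positive answer in \cite{Izzo2010} does not extend to manifolds of all dimensions, and that real-analyticity cannot be weakened to smoothness in \cite{AI}.

\begin{corollary}\label{Smooth}
Let $M$ be a compact $C^\infty$ manifold of dimension at least $4$. Then there is a natural, locally dense, non-trivial uniform algebra on $M$ which is generated by finitely many $C^\infty$ functions.
\end{corollary}

\begin{proof}
Using a chart, regard the set $X$ of Theorem~\ref{Main} as a subset of $M$, and extend $z_1|_X$ and $z_2|_X$ to smooth functions on $M$. Set
\[ A=\{f\in C(M):f|_X\in P(X)\}, \]
which is a non-trivial uniform algebra on $M$. Let $J$ be the ideal of all continuous functions on $M$ which vanish on $X$. Choose a smooth real function $\rho$ with zero set $X$, and smooth real functions $x_1,\dots,x_m$ which separate the points of $M$. By the Stone--Weierstrass theorem, the closed algebra generated by $\rho,\rho x_1,\dots,\rho x_m$ contains $J$. Since $A/J=P(X)$, these functions, together with $z_1$ and $z_2$, generate $A$.

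A character on $A$ which is non-zero on $J$ is evaluation at a point of $M\setminus X$. Any other character factors through $P(X)$, and so is evaluation at a point of $X$. Thus $A$ is natural.

Each point of $M$ has a closed neighbourhood $E$ which does not contain $X$. A measure on $E$ which annihilates $A$ annihilates $J$, and so is supported on $E\cap X$. It is therefore zero, by Theorem~\ref{Main}. Hence $A|_E$ is dense in $C(E)$.
\end{proof}

This leaves one dimension undecided.

\begin{question}
Let $A$ be a natural, locally dense uniform algebra on a compact smooth three-manifold $M$, and suppose that $A$ is generated by $C^\infty$ functions. Must $A$ be equal to $C(M)$?
\end{question}

The proof of Corollary~\ref{Smooth} would give a negative answer if a set as in Theorem~\ref{Main} could be found inside a compact, smooth real hypersurface in $\C^2$.

\end{document}
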